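\documentclass[oneside,11pt]{amsart}

\title{Splitting and Borel Colorings of Products with $\mathbb{G}_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Gz}{\mathbb{G}_0}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{abstract}
Hajnal showed that a finite or countable chromatic number is never lowered by taking the product with a graph of infinite chromatic number. We show that the Borel analogue fails even when the second factor has \emph{uncountable} Borel chromatic number: there is a locally finite closed graph of infinite Borel chromatic number whose product with $\Gz$ has a Borel $8$-coloring. This refutes the Borel form of Hedetniemi's conjecture in the case where exactly one factor is uncountably chromatic. The proof develops the connection between splitting and quasi-invariant Borel choices found by Coskey and Schneider. We also determine which Hamming distance graphs on $2^\omega$ satisfy the Borel analogue of Hajnal's theorem.
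\end{abstract}

\maketitle

\section{Introduction}

The \emph{product} of a graph $G$ on $X$ and a graph $H$ on $Y$ is the graph $G\times H$ on $X\times Y$ in which two pairs are adjacent when they are adjacent in both coordinates. A coloring of either factor gives a coloring of the product, and Hedetniemi conjectured that for finite graphs no coloring of the product uses fewer colors. The Borel form of the conjecture, discussed in \cite[Section~4.6]{km}, \cite[Section~5]{tv} and \cite[Section~6]{cmsv}, is the identity
\begin{equation}\label{eq:hed}
  \chi_B(G\times H)=\min\set{\chi_B(G),\chi_B(H)}
\end{equation}
for Borel chromatic numbers. The $\Gz$-dichotomy of Kechris, Solecki and Todor\v{c}evi\'c \cite{kst} implies \eqref{eq:hed} when both factors have uncountable Borel chromatic number. We are concerned with what happens when only one of them does.

\begin{question}\label{q:mixed}
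  Let $G$ and $H$ be Borel graphs with $\chi_B(H)$ uncountable. Is $\chi_B(G\times H)=\chi_B(G)$? Is $\chi_B(G\times H)$ at least infinite whenever $\chi_B(G)$ is?
\end{question}

We call this the \emph{mixed case}. By the dichotomy, it is a question about the single graph $H=\Gz$. For ordinary colorings there is a positive result, with a weaker hypothesis on $H$.

\begin{thm}[\cite{hajnal}]\label{thm:hajnal}
  If $H$ has no finite coloring and $G\times H$ has a $k$-coloring, where $k$ is finite, then $G$ has a $k$-coloring.
\end{thm}

In other ranges a good deal is known. Carroy, Miller, Schrittesser and Vidny\'anszky \cite{cmsv} proved \eqref{eq:hed} when its right side is at most $3$. Shitov \cite{shitov} disproved the conjecture for finite graphs, and Raanes \cite{raanes} gave finite graphs of arbitrarily large chromatic number with $4$-colorable product. The work closest to ours is that of Todor\v{c}evi\'c and Vidny\'anszky \cite{tv}, who refuted the lightface version of \eqref{eq:hed}, and of He \cite{he}, who constructed Borel graphs of Borel chromatic number at least $4$ with Borel $3$-colorable product. As far as we know, no earlier counterexample has been shown to have a factor of uncountable Borel chromatic number.

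Our main result answers both parts of Question~\ref{q:mixed} in the negative. Let $\HH$ be the \emph{Hamming graph} on $2^\omega$, in which two sequences are adjacent when they differ in exactly one coordinate. It contains $\Gz$.

\begin{thm}\label{thm:main}
  For each $\kappa\in\set{2,3,\ldots,\aleph_0}$ there is a locally finite closed graph $G$ on a Polish space such that $\chi_B(G)=\kappa$ and
  \[
  \chi_B(G\times\Gz)\leq\chi_B(G\times\HH)\leq 8\;.
  \]
\end{thm}

For a nonempty set $D$ of positive integers, let $\HH_D$ be the graph on $2^\omega$ in which two sequences are adjacent when the number of coordinates where they differ belongs to $D$. All of these graphs have uncountable Borel chromatic number, and we can say exactly which of them obey Hajnal's theorem.

\begin{thm}\label{thm:distance}
  The following are equivalent.
  \begin{enumerate}
  \item[(i)] $\chi_B(G\times\HH_D)=\chi_B(G)$ for every Borel graph $G$.
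  \item[(ii)] $\chi_B(G\times\HH_D)$ is infinite for every Borel graph $G$ with $\chi_B(G)$ infinite.
  \item[(iii)] $D$ is infinite or contains an even number.
  \end{enumerate}
\end{thm}

The idea of the construction comes from the study of the splitting number by Coskey and Schneider \cite[Section~6]{cs}. They observed that an infinite set which is not split by $x\subset\omega$ chooses between $x$ and its complement, and that this choice is insensitive to finite changes. They used this to show that unsplit sets cannot be assigned in a Borel and quasi-invariant way. In a product, however, the other factor can supply a quasi-invariant infinite set. If that set is unsplit, we obtain a coloring of $\HH$. If it is split, we try to color the other factor from the pattern of the splitting. The main difficulty is that an edge of $\HH$ can damage this pattern at any place.

The remaining sections are arranged as follows. Section~2 fixes notation and gives a marker lemma. In Section~3 we try to make Hajnal's argument Borel, prove the cases in which this succeeds, and explain how splitting enters. In Section~4 we define the graphs of Theorem~\ref{thm:main}, and note that they can be replaced by forests. In Section~5 we show that the bound $8$ for $\HH$ cannot be lowered to $3$. Section~6 constructs the colorings and completes the proofs of both theorems.

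\section{Preliminaries}

We refer to \cite{kechris} for descriptive set theory and to \cite{km} for Borel graphs. A \emph{Borel graph} on a Polish space $X$ is a symmetric, irreflexive Borel subset of $X^2$. A \emph{coloring} is a function giving different values to adjacent vertices, and $\chi_B(G)$ is the least size of a Polish space that is the target of a Borel coloring of $G$. A set of vertices is \emph{invariant} if no edge leaves it. To give a Borel $k$-coloring, it is enough to partition the vertices into countably many invariant Borel sets and give a Borel $k$-coloring of each.

We identify $2^\omega$ with the power set of $\omega$, and $a\in\omega$ with $\set{0,\ldots,a-1}$. We write $N_s$ for the set of extensions of $s\in2^{<\omega}$, and $=^*$ or $E_0$ for equality modulo finite sets. Fix strings $s_k\in 2^k$ such that every string has some $s_k$ as an extension. The graph $\Gz$ joins $s_k{}^\frown0^\frown y$ to $s_k{}^\frown1^\frown y$ for all $k$ and $y$. By \cite{kst}, a Borel graph has uncountable Borel chromatic number if and only if it receives a continuous homomorphism from $\Gz$.

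If $B\subset X\times2^\omega$ is Borel, then the set of $x$ such that $B_x$ is comeager in $N_s$ is Borel, and so is the set of $x$ such that $B_x$ is nonmeager \cite[16.1]{kechris}. We use this without further comment.

The letter $S$ denotes both the shift $S(A)=A\smallsetminus\set{\min A}$ on $[\omega]^\omega$ and the shift $(Sw)(k)=w(k+1)$ on sequences. A set $\mathcal{X}\subset[\omega]^\omega$ is \emph{Ramsey} if every infinite set has an infinite subset $A$ such that $[A]^\omega$ is contained in or disjoint from $\mathcal{X}$. By the Galvin--Prikry theorem \cite{gp}, Borel sets are Ramsey.

Let $\TT=\mathbb{R}/\ZZ$, and let $\|\xi\|$ be the distance from $\xi\in\TT$ to $0$. If a Borel map into $\TT$ sends adjacent vertices to points at distance at least $1/3$, then cutting $\TT$ into three equal half-open arcs gives a Borel $3$-coloring. Colorings obtained from rotations in this way are familiar from \cite{katznelson}. The following variant of the usual marker argument for graphs of functions (compare \cite[Section~5]{kst}) produces approximate rotations. Let $W\subset2^\omega$ be the set of sequences that are not eventually periodic.

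\begin{prop}\label{prop:marker}
  For each $\alpha\in\TT$ and integer $L\geq1$ there is a Borel function $\theta\colon W\to\TT$ such that $\|\theta(w)-\theta(Sw)-\alpha\|\leq 1/L$ for all $w\in W$.
\end{prop}

\begin{proof}
  Let $w\in W$. Since $w(k)\neq w(k+L!)$ for infinitely many $k$, some word $u$ of length $L!+1$ with $u(0)\neq u(L!)$ occurs infinitely often in $w$. Take the lexicographically least such word, noting that it is the same for $w$ and $Sw$. Two occurrences of $u$ at a distance $d$ with $1\leq d\leq L$ would make $d$ a period of $u$, which is impossible as $d$ divides $L!$. So the occurrences start more than $L$ apart.

  Let $j<j'$ be the starting positions of the first two occurrences. Let $\beta\in[0,1)$ represent $(j'-j)\alpha$, and put
  \[
  \theta(w)=j\alpha+\max\set{0,1-j/L}\cdot\beta\;.
  \]
  If $j\geq1$, then the first two positions for $Sw$ are $j-1$ and $j'-1$. So $\beta$ is unchanged and its coefficient changes by at most $1/L$, as required. If $j=0$, then $\theta(w)=j'\alpha$. The first position for $Sw$ is then $j'-1\geq L$, so $\theta(Sw)=(j'-1)\alpha$.
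\end{proof}

\section{Splitting and the mixed case}

Theorem~\ref{thm:hajnal} has a short proof. Since $H$ has no finite coloring, there is an ultrafilter on its vertex set that contains no independent set. Given a $k$-coloring $c$ of $G\times H$, color $x$ by the limit of $c(x,\cdot)$ along this ultrafilter. If $x$ and $x'$ receive the same color $a$, then $c(x,\cdot)$ and $c(x',\cdot)$ both equal $a$ on a set containing an edge of $H$, so $x$ and $x'$ are not adjacent.

To make this argument Borel, it is natural to replace the ultrafilter by Baire category, or by a finite clique when one is available. This gives the following.

\begin{prop}\label{prop:positive}
  Let $G$ be a Borel graph and $D$ a nonempty set of positive integers.
  \begin{enumerate}
  \item[(a)] If $\chi_B(G\times\HH_D)\leq\aleph_0$, then $\chi_B(G)\leq\aleph_0$.
  \item[(b)] If $D$ is infinite or contains an even number, then $\chi_B(G\times\HH_D)=\chi_B(G)$.
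  \end{enumerate}
\end{prop}

\begin{proof}
  Let $c$ be a countable Borel coloring of $G\times\HH_D$. For each vertex $x$ of $G$, let $(s_x,a_x)$ be the first pair, in a fixed enumeration, such that $c(x,y)=a_x$ for comeager many $y\in N_{s_x}$.

  (a) Suppose $x$ and $x'$ have the same pair $(s,a)$. Choose $F\subset\omega\smallsetminus|s|$ with $|F|\in D$. The map $y\mapsto y\sd F$ is a homeomorphism of $N_s$, so there is $y$ with $c(x,y)=a=c(x',y\sd F)$. Hence $x$ and $x'$ are not adjacent, and $x\mapsto(s_x,a_x)$ is a countable Borel coloring.

  (b) By (a), it suffices to show that if $c$ uses $k<\aleph_0$ colors then $\chi_B(G)\leq k$. Suppose first that $D$ is infinite and $a_x=a_{x'}$. Extend $s_x$ and $s_{x'}$ to strings $s,s'$ of equal length. There is a finite set $F$ with $|F|\in D$ such that $y\mapsto y\sd F$ carries $N_s$ onto $N_{s'}$. As before, $x$ and $x'$ are not adjacent, so $x\mapsto a_x$ is a coloring.

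  Suppose instead that $2d\in D$. Pairwise disjoint sets $y_0,\ldots,y_k$ of size $d$ form a clique in $\HH_D$. Color $x$ by the least value that occurs twice among $c(x,y_0),\ldots,c(x,y_k)$. If $x$ and $x'$ receive the same color, then $c(x,y_i)=c(x',y_j)$ for some $i\neq j$, so they are not adjacent.
\end{proof}

For $\HH$ itself the category argument must record the string $s_x$, and so it uses infinitely many colors. To see how a product with $\HH$ might really be easier to color than its factors, let
\[
\pi(y)=\set{a\in\omega:|y\cap a|\text{ is odd}}\;.
\]
If $y$ and $y'$ are adjacent in $\HH$, then $\pi(y')=^*\omega\smallsetminus\pi(y)$. Recall that $x$ \emph{splits} $A\in[\omega]^\omega$ if $A\cap x$ and $A\smallsetminus x$ are both infinite. When $\pi(y)$ does not split $A$, the answer to the question ``is $A$ almost contained in $\pi(y)$?'' is reversed along every edge of $\HH$, and it depends only on the $E_0$-class of $A$. This is the mechanism of \cite[Theorem~6.1]{cs}. There it shows that $A$ cannot be a quasi-invariant Borel function of the point being colored. But if $A$ is a separate coordinate, changed only finitely by each edge, then it gives a Borel $2$-coloring of the unsplit pairs $(A,y)$.

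When $\pi(y)$ does split $A$, it labels the successive elements of $A$ by a sequence of zeros and ones. One would like to apply Proposition~\ref{prop:marker} to this sequence, and so color the orbit of $A$ under $S$. There are two obstacles.

First, the sequence may be periodic. If it is $0101\cdots$, for instance, then shifting $A$ exactly undoes the effect of an edge of $\HH$. Second, the sequence is only quasi-invariant. Every $y$ has an edge that changes any given coordinate, so whichever marker we use can be destroyed by some edge.

These obstacles are real for the shift graph, which joins $A$ to $S(A)$. That graph has no finite Borel coloring, and it is a subgraph of $\HH$, so it embeds diagonally in its product with $\HH$. We shall therefore use many powers of $S$ at once, chosen so that each obstacle affects at most one of them.

\section{Shift graphs with several step lengths}

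Fix $n\geq2$, let $m=\binom{n}{2}$, and list the pairs $u<v<n$ as $(u_i,v_i)$ for $i<m$. Choose distinct primes $p_0,\ldots,p_{m-1}$ greater than $\max\set{n,3}$. By the Chinese remainder theorem there are positive integers $\ell_0,\ldots,\ell_{m-1}$ such that
\begin{align}
  \ell_i&\equiv4^i\pmod{4^m}\;,\label{eq:dyadic}\\
  \ell_i&\equiv1\pmod{p_i}\quad\text{and}\quad\ell_i\equiv0\pmod{p_j}\ \text{ for }j\neq i\;,\label{eq:primes}\\
  \ell_i&\equiv4\pmod 9\;.\label{eq:nine}
\end{align}
Condition \eqref{eq:dyadic} will deal with periodic sequences, and \eqref{eq:primes} will let us store markers redundantly. Condition \eqref{eq:nine} lets a single approximate rotation serve for all of the step lengths.

\begin{defn}\label{df:graph}
  The graph $G_n$ on $n\times[\omega]^\omega$ joins $(u_i,A)$ to $(v_i,S^{\ell_i}A)$, for each $i<m$ and $A\in[\omega]^\omega$. Such an edge is said to have \emph{type} $i$. The graph $G_{\aleph_0}$ is the disjoint union of the $G_n$ for $n\geq2$.
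\end{defn}

These graphs are closed and locally finite, because $S$ is continuous and finite-to-one.

\begin{prop}\label{prop:lower}
  There is no coloring $c$ of $G_n$ with fewer than $n$ colors such that all of the sets $\set{A:c(v,A)=a}$ are Ramsey. Consequently $\chi_B(G_\kappa)=\kappa$ for each $\kappa\in\set{2,3,\ldots,\aleph_0}$.
\end{prop}

\begin{proof}
  Suppose $c$ is such a coloring. Shrinking finitely many times, we find $A$ such that each $c(v,\cdot)$ is constant on $[A]^\omega$. For some $i$ the constants for $u_i$ and $v_i$ agree. Then $c(u_i,A)=c(v_i,S^{\ell_i}A)$, a contradiction. By the Galvin--Prikry theorem $\chi_B(G_n)\geq n$, and the first coordinate is a Borel $n$-coloring. The case $\kappa=\aleph_0$ follows.
\end{proof}

We shall prove in Section~6 that $\chi_B(G_\kappa\times\HH)\leq8$. This bound passes to any graph with a Borel homomorphism to $G_\kappa$, which gives acyclic examples of bounded degree.

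\begin{cor}
  For each $d\geq3$ there is an acyclic $d$-regular Borel graph $T$ with $\chi_B(T)=d+1$ and $\chi_B(T\times\HH)\leq8$.
\end{cor}

\begin{proof}
  We use two results of Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky \cite[Theorem~1.1 and Sections~2--3]{hom}. First, subsets of $[\omega]^\omega$ in the pointclass $\Game\mathbf{\Delta}^1_1$ are Ramsey. Second, if a locally countable Borel graph has no $\Game\mathbf{\Delta}^1_1$-measurable $d$-coloring, then it receives a Borel homomorphism from an acyclic $d$-regular Borel graph $T$ with $\chi_B(T)>d$. By the first result and Proposition~\ref{prop:lower}, the second applies to $G_{d+1}$. Finally, Borel graphs of degree at most $d$ have Borel $(d+1)$-colorings \cite{kst}.
\end{proof}

\section{The case of three colors}

Although Hajnal's theorem fails for Borel $8$-colorings of products with $\HH$, it holds for Borel $3$-colorings. In particular, $\HH$ cannot be a factor in an example like that of \cite{he}. The proof lifts a $3$-coloring to an integer height function, an idea that goes back to the parity argument of El-Zahar and Sauer \cite{es}.

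\begin{thm}\label{thm:three}
  If $G$ is a Borel graph and $\chi_B(G\times\HH)\leq3$, then $\chi_B(G)\leq3$.
\end{thm}

\begin{proof}
  Let $c$ be a Borel coloring of $G\times\HH$ with values in $\ZZ_3$. For a vertex $x$ of $G$, say that a string $s$ \emph{decides} $x$ if $c(x,\cdot)$ is constant on a comeager subset of $N_s$. The union $O_x$ of these $N_s$ is dense and open, and the constants define a locally constant function $f_x\colon O_x\to\ZZ_3$. If $x$ and $x'$ are adjacent, then
  \begin{equation}\label{eq:robust}
    f_x(y)\neq f_{x'}(y')\quad\text{whenever }y\in O_x,\ y'\in O_{x'}\text{ and }|y\sd y'|\leq1\;.
  \end{equation}
  Indeed, for large $k$ the strings $y{\upharpoonright}k$ and $y'{\upharpoonright}k$ decide $x$ and $x'$. Moreover, flipping one coordinate (coordinate $k$, if $y=y'$) is a homeomorphism from $N_{y\upharpoonright k}$ onto $N_{y'\upharpoonright k}$.

  Let $Y_x$ be the comeager set of $y$ whose entire $E_0$-class lies in $O_x$. Give each directed edge $(y,y')$ of $\HH$ in $Y_x$ the \emph{weight} in $\set{-1,0,1}$ that is congruent to $f_x(y')-f_x(y)$. The weight of a walk is the sum of the weights of its edges.

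  \begin{claim*}
    If $x$ has a neighbor $x'$, then the weight of a walk in $Y_x$ depends only on its endpoints.
  \end{claim*}

  \begin{claimproof}
    A closed walk can be reduced to a trivial one by exchanging consecutive flips and cancelling repeated ones. So it is enough to show that every $4$-cycle has weight $0$. The weight of a $4$-cycle is a multiple of $3$. If it is not $0$, then three of the edges have the same nonzero weight, so $f_x$ takes all three values on some vertex $y$ and two of its neighbors. Since $f_x$ is locally constant, we may move these three points slightly, preserving adjacency, and assume that $y\in O_{x'}$. Then \eqref{eq:robust} leaves no value for $f_{x'}(y)$.
  \end{claimproof}

  For every $x$, let $s$ be the first string deciding $x$, and let $a\in\set{0,1,2}$ represent the value of $f_x$ on $N_s$. For $y\in Y_x$, let $y^s$ be the result of overwriting the beginning of $y$ with $s$. Let $h_x(y)$ be $a$ plus the weight of the walk from $y^s$ to $y$ that flips the differing coordinates in increasing order. Then $h_x\colon Y_x\to\ZZ$ is locally constant and congruent to $f_x$ modulo $3$, and $|h_x-a|\leq|s|$. Put $M(x)=\max h_x$. This is the largest value taken by $h_x$ on a nonmeager set, so $M$ is Borel. We show that $M$ modulo $3$ is a coloring.

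  Let $x$ and $x'$ be adjacent, and let $Y=Y_x\cap Y_{x'}$. If $y,y'\in Y$ are adjacent, then $y^s$ and $(y')^s$ are equal or joined by an edge of weight $0$. So by the claim, $|h_x(y)-h_x(y')|\leq1$, and likewise for $x'$. Thus in the list
  \[
  h_{x'}(y)-h_x(y)\;,\qquad h_{x'}(y')-h_x(y)\;,\qquad h_{x'}(y')-h_x(y')
  \]
  consecutive terms differ by at most $1$, and by \eqref{eq:robust} no term is a multiple of $3$. It follows that $\lfloor(h_{x'}-h_x)/3\rfloor$ is $E_0$-invariant on $Y$. Since it is also locally constant, it has a single value $b$. Hence
  \[
  h_x+3b+1\leq h_{x'}\leq h_x+3b+2\quad\text{on }Y\;.
  \]
  Both maxima are attained on the dense set $Y$, so $M(x')-M(x)$ is $3b+1$ or $3b+2$.
\end{proof}

\section{Proof of the main theorem}

This section is devoted to the following upper bound.

\begin{thm}\label{thm:upper}
  Let $D$ be a finite nonempty set of odd positive integers, and let $r=\max D$. Then for every $n\geq2$ we have $\chi_B(G_n\times\HH_D)\leq3^{r+1}+1$. If $r=1$, then $\chi_B(G_n\times\HH_D)\leq8$.
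\end{thm}

The proof occupies three lemmas, one for each piece of an invariant partition. We may assume that $n\geq r$, since otherwise the $n$-coloring of $G_n$ suffices. In particular, every $p_j$ is greater than $r$.

Say that a function on a set of vertices of $G_n\times\HH_D$ is a \emph{near-coloring} if all of its monochromatic edges project to edges of $G_n$ of one and the same type. A Borel near-coloring with $k$ colors yields a Borel coloring with $k+1$ colors. Indeed, if $j$ is the exceptional type, give a new color to the vertices with first coordinate $u_j$. These form an independent set that meets every edge of type $j$.

For a vertex $z=(v,A,y)$ with $A=\set{a_0<a_1<\cdots}$, define $\sigma_z,\delta_z\in2^\omega$ by
\[
\sigma_z(k)=|y\cap a_k|\bmod2\;,\qquad\delta_z(k)=|y\cap[a_k,a_{k+1})|\bmod2\;.
\]
Thus $\sigma_z$ records how $\pi(y)$ splits $A$, and $\delta_z$ is its sequence of differences. One is eventually periodic if and only if the other is.

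Throughout, an edge of type $i$ is written $(z,z')$, where $z=(u_i,A,y)$ and $z'=(v_i,S^{\ell_i}A,y')$. Since $|y\sd y'|$ is odd and at most $r$, we have
\begin{gather}
  \sigma_{z'}=^*1-S^{\ell_i}\sigma_z\;,\label{eq:sigma}\\
  \delta_{z'}\text{ and }S^{\ell_i}\delta_z\text{ differ in at most $r$ coordinates}\;.\label{eq:delta}
\end{gather}
Let $Z_0$ be the set of $z$ for which $\sigma_z$ is eventually periodic. It is Borel, and it is invariant by \eqref{eq:sigma}.

\begin{lem}\label{lem:periodic}
  The set $Z_0$ has a Borel $4$-coloring.
\end{lem}

\begin{proof}
  For $z\in Z_0$, let $\bar\sigma_z\in2^{\ZZ}$ be the unique periodic sequence that eventually agrees with $\sigma_z$. Along an edge of type $i$ we have $\bar\sigma_{z'}=1-S^{\ell_i}\bar\sigma_z$. There are only countably many periodic sequences. So we may fix one, say $\tau$, and work on the invariant Borel set where $\bar\sigma_z$ is a shift of $\tau$ or of $1-\tau$.

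  If $1-\tau$ is not a shift of $\tau$, we obtain a $2$-coloring by asking whether $\bar\sigma_z$ is a shift of $\tau$. This includes the unsplit case, in which $\tau$ is constant.

  Otherwise, let $d$ be the least period of $\tau$, and write $1-\tau=S^q\tau$ with $0<q<d$. Since $2q$ is a period, $d=2q$. Therefore $\bar\sigma_z=S^{e(z)}\tau$ for a unique $e(z)\in\ZZ_{2q}$, and along an edge of type $i$ we have
  \[
  e(z')=e(z)+\ell_i+q\;.
  \]

  \begin{claim*}
    There is $\alpha\in\TT$ with $2q\alpha=0$ such that $\|(\ell_i+q)\alpha\|\geq1/3$ for all but at most one $i<m$.
  \end{claim*}

  \begin{claimproof}
    Suppose first that $4^m$ divides $q$. Let $\alpha=\frac12\sum_{j<m}4^{-j}$, so that $4^m\alpha=0$. By \eqref{eq:dyadic},
    \[
    (\ell_i+q)\alpha=4^i\alpha=\frac12\sum_{k<m-i}4^{-k}\quad\text{in }\TT\;,
    \]
    and the number on the right lies in $[1/2,2/3)$.

    Otherwise $q$ is an odd multiple of $2^s$ for some $s<2m$. Let $\alpha=2^{-s-1}$, so that $q\alpha=1/2$ and $4^m\alpha=0$. By \eqref{eq:dyadic},
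    \[
    (\ell_i+q)\alpha=\tfrac12+2^{2i-s-1}\quad\text{in }\TT\;.
    \]
    This equals $1/2$ when $2i>s$, and it is within $1/8$ of $1/2$ when $2i\leq s-2$. Only one integer $i$ has $2i\in\set{s-1,s}$.
  \end{claimproof}

  The map $z\mapsto e(z)\alpha$ is well defined, and cutting $\TT$ into three arcs turns it into a near-coloring with three colors.
\end{proof}

Outside $Z_0$ we divide $\delta_z$ among several tracks. For $j<m$ and $t\in\ZZ_{p_j}$, let
\[
\delta_z^{j,t}(k)=
\begin{cases}
  \delta_z(k)&\text{if }k\equiv t\pmod{p_j}\;;\\
  0&\text{otherwise}\;.
\end{cases}
\]
Let $R_j(z)$ be the set of $t\in\ZZ_{p_j}$ such that $\delta_z^{j,t}\in W$. For $z\notin Z_0$ every $R_j(z)$ is nonempty, because $\delta_z$ is the sum over $t$ of the sequences $\delta_z^{j,t}$. Along an edge of type $i$, \eqref{eq:delta} gives $\delta_{z'}^{j,t}=^*S^{\ell_i}\delta_z^{j,t+\ell_i}$. Hence by \eqref{eq:primes},
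\begin{equation}\label{eq:tracks}
  R_i(z')=R_i(z)-1\qquad\text{and}\qquad R_j(z')=R_j(z)\ \text{ for }j\neq i\;.
\end{equation}
Let $Z_1$ be the set of $z\notin Z_0$ such that $R_j(z)\neq\ZZ_{p_j}$ for every $j<m$, and let $Z_2$ be the complement of $Z_0\cup Z_1$. Both are invariant Borel sets.

\begin{lem}\label{lem:few}
  The set $Z_1$ has a Borel $3$-coloring.
\end{lem}

\begin{proof}
  The permutation $R\mapsto R-1$ of the nonempty proper subsets of $\ZZ_{p_j}$ has no fixed points. Coloring each of its cycles, we obtain a function $\rho_j$ with values in $\ZZ_3$ such that $\rho_j(R-1)\neq\rho_j(R)$ for all such $R$. Give $z\in Z_1$ the color $\sum_{j<m}\rho_j(R_j(z))\in\ZZ_3$. By \eqref{eq:tracks}, each edge changes exactly one term of this sum.
\end{proof}

On $Z_2$ there are more aperiodic tracks than one edge can damage.

\begin{lem}\label{lem:many}
  The set $Z_2$ has a Borel coloring with $3^{r+1}+1$ colors, and with $8$ colors if $r=1$.
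\end{lem}

\begin{proof}
  The least $j$ such that $R_j(z)=\ZZ_{p_j}$ is constant along edges, so we may work on the set where it has a fixed value $j$. Apply Proposition~\ref{prop:marker} with $\alpha=1/9$ and $L=63\max_i\ell_i$. Summing over $\ell_i$ steps and using \eqref{eq:nine}, we get
  \[
  \|\theta(w)-\theta(S^{\ell_i}w)\|\geq\frac49-\frac1{63}=\frac37
  \]
  for all $w\in W$ and $i<m$. For $t=0,\ldots,r$ put $\theta_t(z)=\theta(\delta_z^{j,t})$. These $r+1$ tracks are distinct since $p_j>r$.

  Consider an edge $(z,z')$ of type $i\neq j$. As $p_j$ divides $\ell_i$, shifting by $\ell_i$ preserves each residue class modulo $p_j$. The exceptional coordinates in \eqref{eq:delta} meet at most $r$ of these classes. So there is some $t\leq r$ for which $\delta_{z'}^{j,t}=S^{\ell_i}\delta_z^{j,t}$ exactly, and for this $t$,
  \begin{equation}\label{eq:far}
    \|\theta_t(z)-\theta_t(z')\|\geq3/7\;.
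  \end{equation}

  Cover $\TT^{r+1}$ by finitely many products of half-open arcs of length at most $3/7$, and color $z$ by the first of these boxes that contains $(\theta_0(z),\ldots,\theta_r(z))$. By \eqref{eq:far}, only edges of type $j$ can be monochromatic, so this is a near-coloring.

  Clearly $3^{r+1}$ boxes suffice. When $r=1$ we can use the seven squares (compare \cite{mt})
  \[
  \Bigl[\frac b7,\frac{b+3}7\Bigr)\times\Bigl[\frac{3b}7,\frac{3b+3}7\Bigr)\;,\qquad b\in\ZZ_7\;.
  \]
  They cover $\TT^2$, since any point of $\TT$ lies in the first arc for three consecutive values of $b$, and the three corresponding second arcs are consecutive and have total length $9/7$.
\end{proof}

Lemmas~\ref{lem:periodic}, \ref{lem:few} and \ref{lem:many} together establish Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:distance}]
  The bounds in Theorem~\ref{thm:upper} do not depend on $n$, so they also hold for $G_{\aleph_0}$. Taking $D=\set{1}$, and using Proposition~\ref{prop:lower} and the inclusion $\Gz\subset\HH$, we obtain Theorem~\ref{thm:main}. In Theorem~\ref{thm:distance}, (i) trivially implies (ii), and (iii) implies (i) by Proposition~\ref{prop:positive}. If (iii) fails, then $G_{\aleph_0}$ witnesses the failure of (ii).
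\end{proof}

We have not determined the best constant. Among Borel graphs $G$ with $\chi_B(G)$ infinite, the least value of $\chi_B(G\times\HH)$ lies between $4$ and $8$, by Theorems~\ref{thm:three} and \ref{thm:main}. For $\Gz$ it lies between $3$ and $8$, the lower bound coming from \cite{cmsv}. The proof of Theorem~\ref{thm:three} depends on the $4$-cycles of $\HH$, so it does not apply to the acyclic graph $\Gz$.

\begin{question}
  Is there a Borel graph $G$ with $\chi_B(G)>3$ and $\chi_B(G\times\Gz)=3$?
\end{question}

\end{document}
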